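# Sharper moment inequalities for U-statistics

Claude

*Autonomous unpublished manuscript*

*We prove moment inequalities for real canonical U-statistics of arbitrary order in terms of norms of multilinear forms on $L^s$ spaces. They imply Adamczak's inequalities and reduce the factor $p$ attached there to each fixed variable to $\sqrt p$. For i.i.d. samples of size $n\ge p$, the same norms bound the $p$th moment from below, whatever the kernel. For order 2 we obtain, in this range, an estimate which is two-sided with universal constants. As a corollary, we identify the best tail inequality in terms of Adamczak's parameters, without logarithmic gaps, under a condition on the ratios of those parameters.*

## 1. Introduction

The moments of a sum of independent symmetric random variables are known up to universal constants, thanks to Latała [12]. Much less is known about canonical U-statistics. The two-sided bounds of Klass and Nowicki [10] for order 2 have constants depending on the order $p$ of the moment. The inequalities of Giné, Latała and Zinn [9] for order 2, and of Adamczak [1] for arbitrary order, have constants independent of $p$, but are one-sided. They involve $L^2$ operator norms of the kernel, computed with some of the variables fixed, and each fixed variable costs a factor $p$. Products of Gaussian and Poisson variables show that their form is optimal up to logarithmic factors ([1], Section 3.3). For a given kernel they may be off by a power of $p$.

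Bounds of the same form were later proved for multiple Poisson integrals by Adamczak and Kutek [2] and for sparse polynomials by Dai and Wang [7]. Logarithmic gains of Bennett type were obtained by Bonnet and Gusakova [5] for Poisson U-statistics, and by Dai, He, Wang and Zhu [6] for multilinear forms in bounded sparse variables. We do not claim such a gain as new in itself. Two-sided estimates in every order are known for Gaussian chaoses (Latała [13]) and, recently, for chaoses in variables with regularly growing moments (Meller [14]; see Zhao [15] for Banach spaces). Their constants depend on the regularity, so they do not cover general kernels, which may be sparse or heavy-tailed.

In this paper we replace the $L^2$ test functions of [1] by $L^s$ test functions suggested by Latała's formula for sums. Section 2 contains the main result, Theorem 1, which strengthens Theorem 6 of [1] and supplies lower bounds for individual kernels. In Section 3 we close the remaining gap between the upper and lower bounds for order 2. In Section 4 we derive tail estimates and show that products of Gaussian and Poisson variables are extremal up to constants. Section 5 deals with multiple Poisson integrals. For order at least 3 we do not obtain a formula which is two-sided for all kernels.

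The proofs replace a test function by a random one with the same mean and pay for the change of measure. This idea is taken from Aden-Ali [3] and is also used in [14], in both cases with Gaussian shifts and the entropy inequality. We use changes of Poisson intensity and Hölder's inequality. The main new estimate is Lemma 5, which controls the fluctuations that such a change creates.

## 2. Estimates for U-statistics of arbitrary order

### 2.1. Definitions and the main result

Let $I_n=\{1,\dots,n\}$ and let $(X_i^{(j)})_{i\in I_n,j\in I_d}$ be independent random variables with values in a Polish space $\Sigma$. Fix $p\ge2$ and consider
$$Z=\sum_{\mathbf i\in I_n^d}h_{\mathbf i}(X^{(1)}_{i_1},\dots,X^{(d)}_{i_d}).$$
The summands are real, belong to $L^p$, and are canonical, that is, centered in each variable.

We regard $(h_{\mathbf i})$ as one function $h$ on $S^d$, where $S=I_n\times\Sigma$. Put $\mu_j=\sum_i\delta_i\otimes\mathrm{Law}(X_i^{(j)})$ and $\mu_I=\bigotimes_{j\in I}\mu_j$. By the *i.i.d. case* we mean that neither $h_{\mathbf i}$ nor $P_j=\mathrm{Law}(X_i^{(j)})$ depends on the lower index. In that case we may take $S=\Sigma$ and $\mu_j=nP_j$.

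We write $\lesssim$ and $\approx$ for comparisons up to constants depending only on $d$, and denote such constants by $K_d$. The exponent conjugate to $s$ is $s'$. The family of partitions of $I\subseteq I_d$ is $\mathcal P_I$, with $\mathcal P_\varnothing=\{\varnothing\}$, and $\deg\mathcal J$ is the number of blocks of $\mathcal J$.

**Definition 1** ([1]). For $\mathcal J\in\mathcal P_I$, let
$$\|h\|_{\mathcal J}=\sup\Big\{\int h\prod_{J\in\mathcal J}f_J\,d\mu_I:\ \|f_J\|_{L^2(\mu_J)}\le1\Big\}.$$
This is a function of the variables indexed by $I^c$. We set $\|h\|_\varnothing=|h|$.

Lemma 10 of [1] states that
$$\|Z\|_p\lesssim\sum_{I\subseteq I_d}\sum_{\mathcal J\in\mathcal P_I}p^{\#I^c+\deg\mathcal J/2}\,\big\|\|h\|_{\mathcal J}\big\|_{L^p(\mu_{I^c})}.\tag{1}$$
Theorems 6 and 7 of [1] are deduced there from (1).

**Definition 2.** Put $c_{r,q}=(q/r)q^{-1/r}$ and $c_s=c_{s,p}$. Let
$$\mathcal T(\mu)=\bigcup_{2\le s\le 2\vee\sqrt p}\{f:\|f\|_{L^{s'}(\mu)}\le c_s\}.$$
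Define $\|h\|_{\mathcal J,p}$ as in Definition 1, with the constraints
$$f_J\in\mathcal T(\mu_j)\ \text{ if }J=\{j\},\qquad \|f_J\|_{L^2(\mu_J)}\le\sqrt p\ \text{ if }\#J\ge2 .$$
Finally, let
$$R_I=\sum_{\mathcal J\in\mathcal P_I}\big\|\|h\|_{\mathcal J,p}\big\|_{L^p(\mu_{I^c})},$$
where the outer norm is omitted for $I=I_d$.

Note that $c_2=\sqrt p/2$, and that
$$\|f\|_{s'}\le c_s\quad\text{implies}\quad\int|f|^{s'}\le p/s.\tag{2}$$

**Theorem 1.** *For every $p\ge2$,*
$$\|Z\|_p\lesssim\sum_{I\subseteq I_d}p^{\#I^c/2}R_I.\tag{3}$$
*In the i.i.d. case, for $2\le p\le n$, we also have*
$$\|Z\|_p\gtrsim\sum_{I\subseteq I_d}R_I.\tag{4}$$

**Remark.** Inequality (3) implies (1); see Corollary 1. To illustrate the gain, consider the i.i.d. case with $2\vee\log n\le p\le n$. Let $\|h\|_{\rm op}$ be the norm of $h$ as a form on $\prod_jL^2(P_j)$. Then $R_{I_d}\gtrsim(pn)^{d/2}\|h\|_{\rm op}$ and $R_I\lesssim(pn)^{\#I/2}\|h\|_\infty$. Hence $\|Z\|_p\approx R_{I_d}$ on this whole range of $p$ as soon as $\|h\|_\infty\le\sqrt n\,\|h\|_{\rm op}$. To discard the terms with $I\ne I_d$ in (1) by the same computation, one needs $\|h\|_\infty\lesssim\sqrt{n/p}\,\|h\|_{\rm op}$.

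**Remark.** The exponent $1/2$ in (3) cannot be lowered. Take
$$Z=\sum_iX_i^{(1)}X_i^{(2)},\tag{5}$$
with symmetric $\{-1,0,1\}$-valued variables which are nonzero with probability $n^{-1/2}$. Fix $p>2$ and let $n\to\infty$. Then $R_\varnothing=1$, $R_{\{1\}},R_{\{2\}}\to0$ and $R_{I_2}\to\sqrt p$. However, $Z$ tends to a symmetric Poisson variable whose $p$th moment norm is of order $p/\log p$.

For fixed $n$ and $p$, all the quantities in Theorem 1, and in Theorem 2 below, are continuous seminorms of $h\in L^p(\mu_{I_d})$. Taking conditional expectations with respect to finite $\sigma$-fields on $\Sigma$ preserves our assumptions, and test functions may be averaged in the same way. In the proofs of these two theorems we therefore assume that $\Sigma$ is finite.

### 2.2. Sums of independent random variables

We will often use Hölder's inequality in the form
$$M^{-1/r}\|v\|_r\le\max\big(M^{-1/r_0}\|v\|_{r_0},\,M^{-1/r_1}\|v\|_{r_1}\big),\qquad r_0\le r\le r_1\le\infty,\quad M>0.\tag{6}$$
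It has two consequences.

First, a maximum of $c_{r,q}\|v\|_r$ over a subinterval of $[2,q]$ may be restricted to the integers and the endpoints, at the cost of a factor $3/2$. At most $q+1$ values remain, so such a maximum commutes with $L^q$ norms up to a constant.

Second, for a random function $V$ and $2\le q_0\le p$,
$$\Big(\mathbb E\max_{2\le q\le q_0}c_q^2\|V\|_q^2\Big)^{1/2}\lesssim\max_{2\le q\le q_0}c_q\big(\mathbb E\|V\|_q^q\big)^{1/q}.\tag{7}$$
Indeed, if the right-hand side equals $1/2$, then $U_q=c_q\|V\|_q$ satisfies $\mathbb EU_q^q\le2^{-q}$. Over the restricted set of exponents, $\max U_q^2\le1+\sum U_q^q$.

Corollary 2 of [12] says that for i.i.d. symmetric variables $U_1,\dots,U_m$ and $q\ge2$,
$$\Big\|\sum_{l\le m}U_l\Big\|_q\approx\max_{2\vee(q/m)\le r\le q}c_{r,q}\big(m\,\mathbb E|U_1|^r\big)^{1/r}.\tag{8}$$

Let $\mu$ be a measure on a finite set. A *Poisson noise with control $\mu$* is a family of independent variables $\xi(x)=N_+(x)-N_-(x)$, where $N_\pm(x)$ are independent Poisson variables with parameter $\mu(x)/2$. A *Gaussian noise* is a family of independent $\mathcal N(0,\mu(x))$ variables. We write $\langle v,\xi\rangle=\sum_xv(x)\xi(x)$.

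**Lemma 1.** *For a Poisson noise $\xi$ and $q\ge2$,*
$$\|\langle v,\xi\rangle\|_q\approx\max_{2\le r\le q}c_{r,q}\|v\|_r\lesssim\sqrt q\,\|v\|_2+q\|v\|_q.$$
*The upper bounds remain true if each $\xi(x)$ is the centered difference of two independent Poisson variables with parameters summing to $\mu(x)$.*

*Proof.* Apply (8) to variables equal to $\pm v(x)$ with probability $\mu(x)/(2m)$ each, and to $0$ otherwise, and let $m\to\infty$. The last inequality follows from (6) with $M=q$. For the final assertion, subtract an independent copy of $\xi$. This gives a Poisson noise with control $2\mu$, and Jensen's inequality applies. ∎

Let us view $h$ as a multilinear form on signed measures,
$$h(\theta_1,\dots,\theta_d)=\sum_xh(x)\prod_j\theta_j(x_j).$$

**Lemma 2.** *Let $W=h(\xi_1,\dots,\xi_d)$, where $\xi_j$ are independent Poisson noises with controls $\mu_j$. Then $\|Z\|_p\lesssim\|W\|_p$. In the i.i.d. case with $p\le n$, we have $\|Z\|_p\approx\|W\|_p$.*

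*Proof.* By Fubini's theorem we may replace one coordinate at a time, so let $d=1$. By symmetrization, $\|Z\|_p\approx\|\sum_i\varepsilon_ih_i(X_i)\|_p$ with independent signs $\varepsilon_i$.

The variable $W$ has the law of $\sum_i\sum_{k\le N_i}\varepsilon_{ik}h_i(X_{ik})$, where $N_i$ are Poisson with parameter 1 and $(\varepsilon_{ik},X_{ik})$ are copies of $(\varepsilon_i,X_i)$, all independent. The conditional expectation of this sum given $(\varepsilon_{i1},X_{i1})_i$ is $(1-e^{-1})\sum_i\varepsilon_{i1}h_i(X_{i1})$. This proves the first assertion. In the i.i.d. case, (8) and Lemma 1 give the same expression for both moments. ∎

### 2.3. Poisson and Gaussian chaoses

For the induction we need a wider class of chaoses. Let $W=h(\xi_1,\dots,\xi_d)$, where the independent noises $\xi_j$ may live on different finite sets and each is either Poisson or Gaussian. Assume $p\ge4$.

For a Poisson coordinate put $\chi_j=1$ and $\mathcal T_j=\mathcal T(\mu_j)$. For a Gaussian one put $\chi_j=0$ and $\mathcal T_j=\{f:\|f\|_2\le c_2\}$. Define
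$$[v]_j=\|\langle v,\xi_j\rangle\|_p,\qquad|v|_j=\sup_{f\in\mathcal T_j}\int vf\,d\mu_j.$$
Thus $|v|_j$ is $\max_{2\le s\le\sqrt p}c_s\|v\|_s$ in the Poisson case and $c_2\|v\|_2$ in the Gaussian case. Lemma 1, together with (6) for $\sqrt p\le s\le p$, gives
$$|v|_j\lesssim[v]_j\lesssim|v|_j+\chi_j\sqrt p\,\|v\|_p.\tag{9}$$

Two operations lower the order of $W$. For $k<l$, let $W^{kl}$ be the chaos in which $\xi_k\otimes\xi_l$ is replaced by a single Gaussian noise with control $\mu_k\otimes\mu_l$. For a set $E$ of coordinates and $x=(x_j)_{j\in E}$, let $W_x$ be the chaos in which $\xi_j$ is replaced by $\delta_{x_j}$ for $j\in E$.

**Proposition 1.** *For $p\ge4$,*
$$\|W\|_p\lesssim\sup_{f_j\in\mathcal T_j}h(f_1\mu_1,\dots,f_d\mu_d)+\Lambda,$$
*where*
$$\Lambda=\sum_{k<l}\|W^{kl}\|_p+\sum_Ep^{\#E/2}\Big(\int\|W_x\|_p^p\,d\mu_E(x)\Big)^{1/p}$$
*and $E$ runs over the sets consisting of one or two Poisson coordinates.*

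The proof needs three lemmas. For $f\in\mathcal T_j$ we define a law $Q_f$ with mean $f\mu_j$. In the Gaussian case it is the law of $\xi_j+f\mu_j$. In the Poisson case we change the parameters of $N_\pm(x)$ to $(\frac12+f_\pm(x))\mu_j(x)$.

**Lemma 3.** *Let $P$ be the joint law of some of the noises, and $Q$ a product of corresponding laws $Q_{f_j}$, $f_j\in\mathcal T_j$. Then for every function $F$,*
$$\|F\|_{L^2(Q)}\lesssim\|F\|_{L^p(P)}.\tag{10}$$

*Proof.* Put $\delta=2/(p-2)\le1$ and $r=1+\delta=(p/2)'$, so that $\delta p\le4$. By Hölder's inequality and independence, it is enough to bound $\mathbb E\rho^r$ for the density $\rho$ of a single $Q_f$. In the Gaussian case, $\log\mathbb E\rho^r=r\delta\|f\|_2^2/2\le1$.

In the Poisson case, let $\|f\|_{s'}\le c_s$. We may work with the density of $(N_+,N_-)$, for which
$$\log\mathbb E\rho^r=\tfrac12\int\varphi(2|f|)\,d\mu_j,\qquad\varphi(t)=(1+t)^r-1-rt.$$
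Since $2s\le p$, we have $\delta\le\tau:=1/(s-1)\le1$. Convexity in the exponent gives
$$(1+t)^\delta-1\le\frac\delta\tau\big((1+t)^\tau-1\big)\le\delta s\,t^\tau .$$
Integrating, $\varphi(t)\le2\delta s\,t^{s'}$. By (2), $\log\mathbb E\rho^r\le4\delta p\le16$. ∎

**Lemma 4.** *Let $\xi,Y$ be independent, let $Y$ have law $P$, and let $W(\xi,Y)\in L^p$. Put $V(y)=\|W(\xi,y)\|_p$. If (10) holds uniformly over a family $\mathcal Q$ of laws, then*
$$\Big\|\sup_{Q\in\mathcal Q}\int|W(\xi,y)|\,dQ(y)\Big\|_p\lesssim\sup_{Q\in\mathcal Q}\|V\|_{L^2(Q)}.$$

*Proof.* Let $U=|W|/V$, with $0/0=0$. By the Cauchy–Schwarz inequality and (10),
$$\int|W(\xi,y)|\,dQ(y)\lesssim\|V\|_{L^2(Q)}\|U(\xi,\cdot)\|_{L^p(P)}.$$
The last factor does not depend on $Q$, and its $p$th moment is at most 1. ∎

For a function $g(x,y)$ of the coordinates $k$ and $l$, let $(g\zeta)(x)=\sum_yg(x,y)\zeta(y)$. Define the norm
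$$\Theta(g)=\sqrt p\,\|g\|_2+\chi_k\sqrt p\,\big\|[g(x,\cdot)]_l\big\|_{L^p(\mu_k)}+\chi_l\sqrt p\,\big\|[g(\cdot,y)]_k\big\|_{L^p(\mu_l)}+\chi_k\chi_l\,p\|g\|_p.$$

**Lemma 5.** *Let $f\in\mathcal T_l$, let $Y$ have law $Q_f$, and put $\zeta=Y-f\mu_l$. Then $(\mathbb E|g\zeta|_k^2)^{1/2}\lesssim\Theta(g)$.*

*Proof.* We may assume that $\Theta(g)=\sqrt p$. Put $\alpha(x)=[g(x,\cdot)]_l$ and $\beta(y)=[g(\cdot,y)]_k$. Then
$$\|g\|_2\le1,\qquad\chi_k\|\alpha\|_p\le1,\qquad\chi_l\|\beta\|_p\le1,\qquad\chi_k\chi_l\|g\|_p\le p^{-1/2}.$$
Choose $s\in[2,\sqrt p]$ with $\|f\|_{s'}\le c_s$, and let $w=\chi_l|f|\mathbf 1_{\{|f|>1\}}$. The variance of $\zeta(y)$ is at most $(2+w(y))\mu_l(y)$. If coordinate $l$ is Gaussian, all terms below that involve $w$ vanish.

For $1\le m\le p/s$ we have $(p/m)'\le s'$. Since $w>1$ on its support, Hölder's inequality and (2) give
$$\int w\beta^m\,d\mu_l\le\Big(\int w^{s'}d\mu_l\Big)^{1-m/p}\le p/s.\tag{11}$$
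Define
$$\sigma_0(x)^2=\int g(x,y)^2\,d\mu_l(y),\qquad\sigma_1(x)^2=\int g(x,y)^2w(y)\,d\mu_l(y).$$
Let $q=2$ if coordinate $k$ is Gaussian, and $2\le q\le\sqrt p$ otherwise. By (9), $c_q\|g(\cdot,y)\|_q\lesssim\beta(y)$. Minkowski's inequality in $L^{q/2}$ and (11) yield
$$c_q^2\|\sigma_1\|_q^2\lesssim\int w\beta^2\,d\mu_l\le p/s.\tag{12}$$
In particular $\|\sigma_1\|_2\lesssim1$, while $\|\sigma_0\|_2\le1$. Hence $c_2^2\,\mathbb E\|g\zeta\|_2^2\lesssim p$, which proves the lemma when coordinate $k$ is Gaussian.

Now let coordinate $k$ be Poisson. By (7), it suffices to show that $c_q(\mathbb E\|g\zeta\|_q^q)^{1/q}\lesssim\sqrt p$ for $2\le q\le\sqrt p$. Apply Lemma 1, or the Gaussian moment bound, for each $x$. The quantity in question is then at most a constant times
$$c_q\sqrt q\,\|\sigma_0\|_q+c_q\sqrt q\,\|\sigma_1\|_q+\chi_l\,qc_q\|g\|_q+qc_q\Big(\iint|g|^qw\,d\mu_k\,d\mu_l\Big)^{1/q}.$$
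We estimate the four terms separately, using (6) with $r_0=2$ and $r_1=M=p$.

*First term.* Since $\sigma_0\lesssim\alpha/\sqrt p$, we have $\|\sigma_0\|_p\lesssim p^{-1/2}$. Thus $p^{-1/q}\|\sigma_0\|_q\lesssim p^{-1/2}$, and the term is $\lesssim\sqrt{p/q}$.

*Second term.* By (12) it is $\lesssim\sqrt{pq/s}$. On the other hand, $2s\le p$, so Hölder's inequality and Lemma 1 give
$$\sigma_1(x)^2\le\chi_l\,c_s\|g(x,\cdot)\|_{2s}^2\lesssim\frac{c_s}{c_{2s}^2}\,\alpha(x)^2=\frac{4s}p\,\alpha(x)^2 .$$
Therefore $p^{-1/q}\|\sigma_1\|_q\lesssim\sqrt{s/p}$, and the term is also $\lesssim\sqrt{ps/q}$. The geometric mean of the two bounds is $\sqrt p$.

*Third term.* It equals $\chi_l\,p\cdot p^{-1/q}\|g\|_q$, which is $\lesssim\sqrt p$.

*Fourth term.* Since $qs\le p$, we may use (11) with $m=q$. The term is $\lesssim q(\int w\beta^q\,d\mu_l)^{1/q}\le qp^{1/q}$. The logarithm of the last expression is convex in $\log q$, and its values at $q=2$ and $q=\sqrt p$ show that $qp^{1/q}\lesssim\sqrt p$. ∎

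*Proof of Proposition 1.* For $0\le k\le d$, let
$$H_k=\sup_{f_j\in\mathcal T_j,\ j>k}\big|h(\xi_1,\dots,\xi_k,f_{k+1}\mu_{k+1},\dots,f_d\mu_d)\big|.$$
Then $H_d=|W|$, and $H_0$ is the supremum in the statement. It is thus enough to prove that $\|H_k\|_p\lesssim\|H_{k-1}\|_p+\Lambda$.

Fix $\xi_{<k}=(\xi_1,\dots,\xi_{k-1})$. Let $P$ be the law of $(\xi_{k+1},\dots,\xi_d)$, and for $f=(f_j)_{j>k}$ let $Q_f=\bigotimes_{j>k}Q_{f_j}$. For $Y=(Y_{k+1},\dots,Y_d)$ put $v_Y(x)=h(\xi_{<k},\delta_x,Y)$. By multilinearity,
$$H_k\le\sup_f\int|h(\xi_{<k},\xi_k,Y)|\,dQ_f(Y).$$
Lemmas 3 and 4 and inequality (9) give
$$\|H_k\|_{L^p(\xi_k)}\lesssim\sup_f\big\|[v_Y]_k\big\|_{L^2(Q_f)}\lesssim\sup_f\big\||v_Y|_k\big\|_{L^2(Q_f)}+\chi_k\sqrt p\,\big\|\|v_Y\|_p\big\|_{L^p(P)}.\tag{13}$$

Under $Q_f$, write $Y_l=f_l\mu_l+\zeta_l$. Telescoping gives $v_Y=v_{f\mu}+\sum_{l>k}g_l\zeta_l$, where
$$g_l(x,y)=h(\xi_{<k},\delta_x,Y_{k+1},\dots,Y_{l-1},\delta_y,f_{l+1}\mu_{l+1},\dots,f_d\mu_d).$$
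By definition, $|v_{f\mu}|_k\le H_{k-1}$.

Let $G_l$ be defined like $g_l$, with $Y_j$ in place of $f_j\mu_j$ for $j>l$. Then $g_l$ is independent of $\zeta_l$ and is a conditional expectation of $G_l$. Lemma 5, Jensen's inequality and Lemma 3 give, in this order,
$$\big\||g_l\zeta_l|_k\big\|_{L^2(Q_f)}\lesssim\|\Theta(g_l)\|_{L^2(Q_f)}\le\|\Theta(G_l)\|_{L^2(Q_f)}\lesssim\|\Theta(G_l)\|_{L^p(P)}.$$
The right-hand side does not depend on $f$.

It remains to take $L^p$ norms with respect to $\xi_{<k}$. The last term of (13) becomes the summand of $\Lambda$ with $E=\{k\}$. The first term of $\Theta(G_l)$ becomes comparable to $\|W^{kl}\|_p$. Its other three terms become the summands with $E=\{k\}$, $\{l\}$ and $\{k,l\}$. ∎

*Proof of Theorem 1.* By Lemma 2, it is enough to prove (3) and (4) for the Poisson chaos $W$.

For $p\ge4$ we prove (3) for all mixed chaoses, by induction on $d$. In this setting singletons are tested with $\mathcal T_j$, and $I^c$ is restricted to sets of Poisson coordinates. The case $d=0$ is trivial.

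The supremum in Proposition 1 is the term of $R_{I_d}$ given by the partition into singletons. The induction hypothesis bounds $\|W^{kl}\|_p$ by terms in which $k$ and $l$ belong to one block. Finally, apply the induction hypothesis to $W_x$ and take the norm in $L^p(\mu_E)$. This adds $E$ to the set of fixed coordinates, with the correct factor $p^{\#E/2}$, and completes the induction.

For $2\le p<4$, Lemma 1 gives $\|\langle v,\xi\rangle\|_p\lesssim\|\langle v,G\rangle\|_p+\|v\|_p$, where $G$ is a Gaussian noise. Use this in each coordinate. Since the $L^4$ and $L^2$ norms of a Gaussian chaos are comparable, we get
$$\|W\|_p\lesssim\sum_I\big\|\|h\|_{L^2(\mu_I)}\big\|_{L^p(\mu_{I^c})}\lesssim\sum_IR_I.$$

To prove (4), note that Lemma 1 gives
$$\|\langle v,\xi_j\rangle\|_p\gtrsim\|v\|_p,\qquad\|\langle v,\xi_j\rangle\|_p\gtrsim\Big|\int vf\,d\mu_j\Big|\quad\text{for }f\in\mathcal T(\mu_j).$$
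Moreover, a chaos with kernel $v$ in the coordinates of a block $J$ has $L^p$ norm $\gtrsim\sqrt p\,\|v\|_{L^2(\mu_J)}$. To see this, use Lemma 1 with $r=2$ in one coordinate and second moments in the others.

The first of these three bounds reduces (4) to showing that $\|W_x\|_p\gtrsim\|h\|_{\mathcal J,p}(x)$ for $x\in S^{I^c}$ and $\mathcal J\in\mathcal P_I$. This follows by applying the other two to the blocks of $\mathcal J$, one at a time. ∎

## 3. U-statistics of order $d=2$

In this section we consider the i.i.d. case with $d=2$, so that $\mu_j=nP_j$. For $m\in I_n$ let
$$\Psi_m=\Big\{\psi:\ 0\le\psi\le e^{p/m},\ \int\psi\,d\mu_2=m\Big\}.$$
Define
$$A_p=\sup\Big\{\iint h(x,y)f(x)g(y)\,d\mu_1\,d\mu_2:\ \|f\|_{q'}\le c_q,\ \|g\|_{s'}\le c_s,\ q,s\in[2,p]\Big\},$$
$$B_p=\max_{2\le s\le p}c_s\Big(\big\|\|h\|_{L^s(\mu_2)}\big\|_{L^p(\mu_1)}+\big\|\|h\|_{L^s(\mu_1)}\big\|_{L^p(\mu_2)}\Big),$$
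$$D_p=\sup c_q\,c_{r,q}\,\big\|\|h\|_{L^r(\psi\mu_2)}\big\|_{L^q(\mu_1)}.$$
The last supremum is over $m\in I_n$, $\psi\in\Psi_m$, $2\le q\le p/2$ and $2\vee(q/m)\le r\le q$.

**Theorem 2.** *For every canonical kernel $h\in L^p$ and $4\le p\le n$,*
$$\|Z\|_p\approx A_p+B_p+D_p,$$
*with universal constants.*

For $2\le p\le4$, Theorem 1 is already two-sided. The proof of Theorem 2 uses a second change of measure, which adds a fixed number of points to the noise. As before, $\xi_1,\xi_2$ are Poisson noises and $P$ is the law of $\xi_2$.

**Lemma 6.** *Let $m\le p$ and $\psi\in\Psi_m$. Let $(y_l,e_l)_{l\le m}$ be i.i.d. and independent of $\xi_2$, where $y_l$ has law $\psi\mu_2/m$ and $e_l\in\{-1,1\}$. If $Q$ is the law of $\xi_2+\sum_le_l\delta_{y_l}$, then $\|F\|_{L^{p/2}(Q)}\lesssim\|F\|_{L^p(P)}$ for every $F$.*

*Proof.* Regard $(N_+,N_-)$ as a Poisson process $\eta$ on $S\times\{-1,1\}$. With respect to its intensity, $(y_l,e_l)$ has a density $\kappa\le M:=2e^{p/m}/m$.

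By the multivariate Mecke equation ([11], Theorem 4.4), the process with the $m$ points added has a density $\rho$ with respect to the law of $\eta$. This density is the sum of $\kappa^{\otimes m}$ over ordered $m$-tuples of distinct points of $\eta$. Thus $\rho\le\langle\kappa,\eta\rangle^m$. Since $\int\kappa=1$, Lemma 1 gives
$$\|\langle\kappa,\eta\rangle\|_{2m}\lesssim1+\sqrt{mM}+mM^{1-1/(2m)}\lesssim e^{p/m}.$$
Hence $\|\rho\|_2\le K^p$ for a universal $K$, and the Cauchy–Schwarz inequality finishes the proof. ∎

Let $\mathcal Q$ consist of the laws from Lemma 6 and of the laws $Q_f$ with $|f|\le1$ and $\|f\|_2\le c_2$. All of them satisfy (10).

**Lemma 7.** *For every $v$, we have $[v]_2\lesssim\|v\|_p+\sup_{Q\in\mathcal Q}|\int\langle v,Y\rangle\,dQ(Y)|$.*

*Proof.* Assume that the right-hand side equals 1. Choosing $e_l$ to be the sign of $v(y_l)$, we see that $\int|v|\psi\,d\mu_2\le1$ for $\psi\in\Psi_m$ and $m\le p$. It follows that
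$$\mu_2(|v|>1/m)\le me^{-p/m},$$
since otherwise a multiple of the indicator of this set would be a counterexample. Put $t_0=1/\lfloor p\rfloor\le2/p$. Taking $m=\lceil1/t\rceil$, we get $\mu_2(|v|>t)\le pe^{-pt/2}$ for $t_0\le t\le1$.

Write $v=v_0+v_1+v_2$, according to whether $|v|\le t_0$, $t_0<|v|\le1$ or $|v|>1$. Let $2\le s\le p$.

Testing with the largest admissible multiple of $v_0$ of the form $f=\theta pv_0/2$, $\theta\le1$, gives $\min(p\|v_0\|_2^2/2,\,c_2\|v_0\|_2)\le1$. So $\|v_0\|_2\lesssim p^{-1/2}$, and (6) with $r_1=\infty$ yields $c_s\|v_0\|_s\lesssim1$.

Integrating the tail bound gives $\|v_1\|_s^s\le ep(2s/p)^s$, so $c_s\|v_1\|_s\lesssim1$.

Finally, $v_2$ is supported on a set of measure at most $e^{-p}$. By Hölder's inequality, $c_s\|v_2\|_s\le(p/s)e^{1-p/s}\le1$. Lemma 1 completes the proof. ∎

*Proof of Theorem 2.* By Lemma 2 we may replace $Z$ by $W=h(\xi_1,\xi_2)$.

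*Lower bound.* Using Lemma 1 in both coordinates gives $A_p+B_p\lesssim\|W\|_p$. It also shows that $F(Y)=c_q\|hY\|_q$ satisfies $\|F\|_{L^p(P)}\lesssim\|W\|_p$.

Consider a term of $D_p$. If $m>p$, then $\psi\le e$. By Lemma 1, applied for each $x$, the term is $\lesssim\|F\|_{L^q(P)}\lesssim\|W\|_p$.

If $m\le p$, take $Q$ from Lemma 6 with symmetric signs $e_l$ independent of the $y_l$. Then $\|F\|_{L^q(Q)}\lesssim\|W\|_p$, because $q\le p/2$. For each $x$, Jensen's inequality and (8) give
$$\|(hY)(x)\|_{L^q(Q)}\ge\Big\|\sum_{l\le m}e_lh(x,y_l)\Big\|_q\gtrsim c_{r,q}\|h(x,\cdot)\|_{L^r(\psi\mu_2)}.$$
Taking the norm in $L^q(\mu_1)$ shows that the term is again $\lesssim\|W\|_p$.

*Upper bound.* Apply Lemma 7 conditionally on $\xi_1$, and then Lemma 4. This gives
$$\|W\|_p\lesssim B_p+\sup_{Q\in\mathcal Q}\big\|[hY]_1\big\|_{L^2(Q)}.$$
By Lemma 1 and (6), $[v]_1\lesssim\|v\|_p+\max_{2\le q\le p/2}c_q\|v\|_q$. By (10), the first summand contributes $\lesssim B_p$. In view of (7), it remains to bound $c_q\|hY\|_{L^q(\mu_1\otimes Q)}$ for $2\le q\le p/2$ and $Q\in\mathcal Q$.

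The mean of $Y$ is $f\mu_2$, where $\|f\|_{s'}\lesssim c_s$ for some $s\in[2,p]$. For the laws $Q_f$, take $s=2$. For the laws of Lemma 6 we have $|f|\le\psi$, and $s=2\vee(p/m)$ gives $\int\psi^{s'}d\mu_2\le e^2m$. So the mean contributes $\lesssim A_p$.

The centered Poisson part of $Y$ has variance measure at most $2\mu_2$. By Lemma 1, its contribution is bounded by a constant times the terms of $D_p$ with $m=n$ and $\psi=1$. By symmetrization and (8), the centered sum over the added points contributes $\lesssim D_p$ as well. In both cases the maximum over $r$ may be moved outside the norm in $L^q(\mu_1)$, as noted after (6). ∎

## 4. Tail estimates

### 4.1. An inequality of Bennett type

We return to arbitrary $d$ and arbitrary kernels.

**Corollary 1.** *For $p\ge2$ and $u_1,\dots,u_d\in[1,\sqrt p]$,*
$$\|Z\|_p\lesssim\sum_{I\subseteq I_d}\sum_{\mathcal J\in\mathcal P_I}p^{\deg\mathcal J/2}\prod_{j\notin I}\frac p{u_j}\prod_{\{j\}\in\mathcal J}e^{u_j}\ \big\|\|h\|_{\mathcal J}\big\|_{L^p(\mu_{I^c})}.$$

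For $u_j=1$ this is (1). Note that the gain from larger $u_j$ costs nothing on blocks with more than one element.

*Proof.* For $p<4$, the class $\mathcal T(\mu_j)$ is an $L^2$ ball and the claim follows at once from (3). Let $p\ge4$ and $\|f\|_{s'}\le c_s$, where $s\le\sqrt p$. Then $s'-p'\ge1/(2s)$, so (2) gives
$$\int_{|f|\le e^u}f^2\le e^up,\qquad\int_{|f|>e^u}|f|^{p'}\le\frac ps\,e^{-u/(2s)}\le\frac pu .$$
Thus $f$ is the sum of a function of $L^2$ norm at most $e^u\sqrt p$ and a function of $L^{p'}$ norm at most $p/u$. Split every singleton test function in (3) in this way and expand. Apply Hölder's inequality to the parts of the second kind, and use $\sqrt p\le p/u_j$ for the coordinates that were already fixed. ∎

### 4.2. Optimal estimates for bounded kernels

Let $b=(b_{\mathcal J})$ be positive numbers indexed by all partitions of all subsets of $I_d$. Let $\mathcal U(b)$ be the class of canonical U-statistics of order $d$, with arbitrary $n$ and $\Sigma$, such that $\|\|h\|_{\mathcal J}\|_\infty\le b_{\mathcal J}$ for every $\mathcal J$. These are the parameters of Theorem 7 of [1].

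For $\mathcal J\in\mathcal P_I$ and $L\subseteq I^c$, let $\mathcal J+L$ be $\mathcal J$ together with the singletons of $L$. We assume that:

(i) $b_{\mathcal J}\le b_{\mathcal J'}$ whenever $\mathcal J$ refines $\mathcal J'$;

(ii) $b_{\mathcal J+\{j\}}\ge e^{-\sqrt p}\,b_{\mathcal J}$ for all $\mathcal J\in\mathcal P_I$ and $j\notin I$.

The norms themselves always satisfy (i). Condition (ii) holds whenever $p\ge\log^2(\max b/\min b)$.

**Definition 3.** Let $\pi_p(\lambda)=\max_{2\le s\le p}c_s\lambda^{1/s}$. Call positive numbers $(a,(\lambda_j)_{j\notin I})$ *admissible* for $\mathcal J\in\mathcal P_I$ if
$$a\prod_{j\in L}\sqrt{\lambda_j}\le b_{\mathcal J+L}\qquad\text{for all }L\subseteq I^c.$$
Put
$$\Gamma_p(b)=\sup\ p^{\deg\mathcal J/2}\,a\prod_{j\notin I}\pi_p(\lambda_j),$$
where the supremum is over all $I$, all $\mathcal J\in\mathcal P_I$ and all admissible numbers.

By Lemma 1, the expression under the supremum is comparable to $\|V\|_p$, where
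$$V=a\prod_{J\in\mathcal J}g_J\prod_{j\notin I}\Pi_j.\tag{14}$$
Here the $g_J$ are standard Gaussian, $\Pi_j$ is symmetric Poisson with variance $\lambda_j$, and all factors are independent.

**Theorem 3.** *Let $p\ge2$ and assume (i) and (ii). Every $Z\in\mathcal U(b)$ satisfies*
$$\|Z\|_p\lesssim\Gamma_p(b),\qquad\mathbb P\big(|Z|>K_d\Gamma_p(b)\big)\le e^{-p}.$$
*Conversely, some $Z\in\mathcal U(b)$ satisfies*
$$\mathbb P\big(|Z|>\Gamma_p(b)/K_d\big)\ge e^{-K_dp}.$$
*In particular, $\sup_{Z\in\mathcal U(b)}\|Z\|_p\approx\Gamma_p(b)$.*

*Proof.* Put $\lambda_*=e^{-2\sqrt p}$ and $k=2\vee\sqrt p$. Taking $s=k$ shows that $\pi_p(\lambda_*)\gtrsim\sqrt p$. By (ii), the choice $a=b_{\mathcal J}$, $\lambda_j=\lambda_*$ is admissible for $\mathcal J$. Hence $\max b\lesssim\Gamma_p(b)$.

*Upper bound.* Fix $\mathcal J\in\mathcal P_I$ and put $F=\|h\|_{\mathcal J,p}$. We first show that
$$p^{\#I^c/2}\|F\|_\infty\lesssim\Gamma_p(b).\tag{15}$$
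Write $\mathcal J=\mathcal J_0+L_0$, where $\mathcal J_0$ has no singletons. Fix the variables indexed by $I^c$ and the test functions of the blocks of $\mathcal J_0$. What remains is a multilinear form in $(f_j)_{j\in L_0}$. For each $L\subseteq L_0$, its norm on $\prod_{j\in L}L^2\times\prod_{j\in L_0\setminus L}L^1$ is at most $p^{\deg\mathcal J_0/2}b_{\mathcal J_0+L}$.

By the multilinear Riesz–Thorin theorem ([4], Section 4.4), the logarithm of the norm of a complex multilinear form on $\prod_jL^{r_j}$ is convex in $(1/r_j)_j$. Complexification costs at most a factor $2^d$. So the norm of our form on $\prod_jL^{s_j'}$ is
$$\lesssim p^{\deg\mathcal J_0/2}\exp\Big(\min_\omega\sum_L\omega_L\log b_{\mathcal J_0+L}\Big).$$
The minimum is over probability vectors $(\omega_L)_{L\subseteq L_0}$ with $\sum_{L\ni j}\omega_L=2/s_j$ for all $j\in L_0$.

By linear programming duality, the exponential equals $a\prod_{j\in L_0}\lambda_j^{1/s_j}$ for some positive numbers satisfying $a\prod_{j\in L}\sqrt{\lambda_j}\le b_{\mathcal J_0+L}$ for all $L\subseteq L_0$. Put $\lambda_j=\lambda_*$ for $j\notin I$. By (ii), the resulting numbers are admissible for $\mathcal J_0$. Since $c_{s_j}\lambda_j^{1/s_j}\le\pi_p(\lambda_j)$ and $\sqrt p\lesssim\pi_p(\lambda_*)$, we obtain (15).

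Next we pass from $L^\infty$ to $L^p$, for $I\ne I_d$. Splitting at level 1 and using (2), we write each $f\in\mathcal T(\mu_j)$ as a sum of two functions whose norms in $L^2$ and $L^{k'}$, respectively, are at most $p$. Hence, by Hölder's inequality and (6),
$$\|F\|_k\le p^d\sum_{L\subseteq I}\big\|\|h\|_{L^2(\mu_L)}\big\|_{L^k(\mu_{L^c})}\lesssim p^d\max b.$$
Apply (6) once more, with $M=p^{2dk}$. Since $M^{1/p}\lesssim1$, we get
$$\|F\|_p\lesssim\|F\|_\infty+p^{-d}\max b.$$
Together with (15) and (3), this gives $\|Z\|_p\lesssim\Gamma_p(b)$. The tail bound follows from Chebyshev's inequality.

*Lower bound.* Choose $\mathcal J\in\mathcal P_I$ and admissible numbers which attain at least $\Gamma_p(b)/2$. By (ii), replacing each $\lambda_j$ by $\lambda_j\vee\lambda_*$ preserves admissibility, so assume $\lambda_j\ge\lambda_*$.

For $j\in I$, let the $X_i^{(j)}$ be random signs. For $j\notin I$, let them be symmetric, $\{-1,0,1\}$-valued, and nonzero with probability $\lambda_j/n$. The canonical U-statistics
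$$Z_n=a\prod_{J\in\mathcal J}\Big(\frac1{\sqrt n}\sum_i\prod_{j\in J}X_i^{(j)}\Big)\prod_{j\notin I}\sum_iX_i^{(j)}$$
converge in law to the variable $V$ of (14).

We check that $Z_n\in\mathcal U(b)$ for large $n$. Let $\mathcal J'\in\mathcal P_{I'}$. If every block of $\mathcal J$ is contained in a block of $\mathcal J'$, then by (i),
$$\|h\|_{\mathcal J'}\le\|h\|_{L^2(\mu_{I'})}\le a\prod_{j\in I'\setminus I}\sqrt{\lambda_j}\le b_{\mathcal J+(I'\setminus I)}\le b_{\mathcal J'}.$$
Otherwise, some $J\in\mathcal J$ either meets the complement of $I'$ or is split by a block $J'\in\mathcal J'$. In the first case, the factor of the kernel corresponding to $J$ has $L^2$ norm at most $n^{-1/2}$. In the second, it has operator norm $n^{-1/2}$ between the coordinates in $J'$ and the others. Both norms are multiplicative on tensor products, and the other factors have bounded norms. So $\|\|h\|_{\mathcal J'}\|_\infty=O(n^{-1/2})$, which proves the claim.

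For $\lambda\ge\lambda_*$ we have $\pi_{2p}(\lambda)\lesssim\pi_p(\lambda)$. Hence $\|V\|_{2p}\lesssim\|V\|_p\approx\Gamma_p(b)$. The Paley–Zygmund inequality gives $\mathbb P(|V|>\|V\|_p/2)\ge e^{-K_dp}$. By weak convergence, the same holds for $Z_n$ with large $n$, after increasing $K_d$. ∎

**Remark.** Condition (ii) cannot be dropped. In example (5) we may take $b_\varnothing=b_{\{I_2\}}=1$ and the other parameters equal to $n^{-1/4}$. Then $\Gamma_p(b)\to\sqrt p$ as $n\to\infty$, whereas the limit of $\|Z\|_p$ is of order $p/\log p$.

**Remark.** The decoupling inequalities of de la Peña and Montgomery-Smith [8] transfer the upper bounds above to undecoupled U-statistics.

## 5. Multiple stochastic integrals with respect to Poisson processes

Let $\eta_1,\dots,\eta_d$ be independent Poisson processes on a Polish space, with finite intensity measures $\mu_1,\dots,\mu_d$. Definition 2 makes sense for these measures. In this setting the lower bound needs no restriction on $p$.

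**Theorem 4.** *Let $p\ge2$, $h\in L^p(\mu_{I_d})$ and*
$$Z=\int h\;d(\eta_1-\mu_1)\cdots d(\eta_d-\mu_d).$$
*Then*
$$\sum_{I\subseteq I_d}R_I\lesssim\|Z\|_p\lesssim\sum_{I\subseteq I_d}p^{\#I^c/2}R_I.$$
*Corollary 1 and the upper bounds of Theorem 3 also hold for $Z$.*

*Proof.* All three expressions are continuous in $h\in L^p(\mu_{I_d})$, so we may assume that $h$ is constant on the cells of a finite product partition. Symmetrization and Lemma 1, applied in each coordinate, give $\|Z\|_p\approx\|W\|_p$, where $W$ is the Poisson chaos with kernel $h$. Inequalities (3) and (4) were proved for $W$ for all $p\ge2$. The upper bounds in Section 4 used only (3). ∎
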